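\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\lra}{\longrightarrow}

\title{\bf A direct proof of the Maurey-Rosenthal theorem\\[1ex]
for quasi K\"othe function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defant's form of the Maurey-Rosenthal theorem turns every $\ell_r$-valued
norm inequality between an $r$-convex and an $r$-concave quasi K\"othe
function space $(0<r<\infty)$ into a weighted norm inequality. We prove it,
in full generality and with the same constants, from the Hahn-Banach theorem
and the Radon-Nikodym theorem alone. The proof needs no K\"othe duality, no
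minimax lemma and no auxiliary exponent.
\end{abstract}

Let $0<p<r<\infty$, and let $T$ be an operator from a quasi normed space $E$
into $L_p(\nu)$. By the theorem of Maurey \cite{Mau} and Rosenthal \cite{Ro},
the {\em vector-valued norm inequality}
\begin{equation}\label{eq-0.1}
  \big\|\big(\tsum |Tx_k|^r\big)^{1/r}\big\|_{L_p}
  \le \big(\tsum\|x_k\|_E^r\big)^{1/r},\qquad x_1,\ldots,x_n\in E,
\end{equation}
forces a {\em weighted norm inequality}
\begin{equation}\label{eq-0.2}
  \int\frac{|Tx|^r}{\omega}\,d\nu\le\|x\|_E^r,\qquad x\in E,
\end{equation}
with a weight $\omega\ge0$ in the unit ball of $L_{p/(r-p)}(\nu)$.

Building on work of Krivine \cite{Kr}, Garc\'ia-Cuerva and Rubio de Francia
\cite{Gar,GR}, Defant \cite[Theorem~2]{De} extended this to operators which
are merely homogeneous, with an $r$-concave quasi K\"othe function space $Y$
on the left of \eqref{eq-0.1} and an $r$-convex one $X$ on the right. His
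theorem also contains the Grothendieck-Pietsch domination theorem. Its proof
replaces $Y$ by a small power $Y^s$ which is normed, and applies Ky Fan's
lemma to a form involving the K\"othe dual of $Y^s$. This needs the norming
property of that dual, the duality of convexity and concavity, the
monotonicity of convexity in the exponent, and the characterization of order
continuity by copies of $\ell_\infty$. A density argument then leads back to
the operator. For $Y=L_p$ there is a short perturbation proof by Pisier
\cite{Pi} (see also \cite[Section~7]{GS} and, for a multilinear version,
\cite{CHV2}), but it depends on the integral formula for the quasi norm of
$L_p$.

The aim of this note is to prove Defant's theorem without any of these tools.
We take as unknown not the weight $\omega$ but the functional
$\Lambda(g)=\int g/\omega\,d\nu$. All requirements then become linear
inequalities, and one application of the Hahn-Banach theorem solves them. The
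solution need not be an integral, but by the Fatou property its countably
additive part is still a solution. The whole argument consists of
Lemma~\ref{lemma-1} and the proof of Theorem~\ref{theo-1}.

The two devices are classical; our contribution is the observation that
together they give the whole theorem. Building linear constraints into a
sublinear functional goes back to Mazur and Orlicz \cite{MO}. Separation in
the $r$-th power of a lattice is Krivine's method \cite{Kr}, and a related
Hahn-Banach argument yields weighted $L_2$-estimates on order continuous
Banach function spaces in \cite[Sections~1.3 and 2.3]{KLW}. The countably
additive part is that of Yosida and Hewitt \cite{YH}, and we define it by the
formula of Luxemburg and Zaanen (see \cite{Za}). Carbery, H\"anninen and
Valdimarsson \cite{CHV1} combined the Yosida-Hewitt theory with a minimax
theorem to obtain Maurey type factorizations in Lebesgue spaces.

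\bigskip
All measures $\mu,\nu$ are $\sigma$-finite and nonzero, and $L_0(\nu)$ is the
space of (classes of) real-valued measurable functions. Inequalities, limits
and series of functions are meant almost everywhere. The positive cone of a
function space $Z$ is $Z_+$. We put $0\cdot\infty=0/0=0$ and
$\inf\emptyset=\infty$. Numbers of results in \cite{De} refer to the arXiv
version.

\section{Powers of function spaces and densities of positive functionals}

We first recall the terminology of \cite{De}. An {\em ideal} of $L_0(\mu)$ is
a linear subspace which contains, with $y$, every $x$ such that $|x|\le|y|$. A
{\em quasi K\"othe function space} $X=X(\mu)$ is a quasi normed ideal with the
following properties:
\begin{itemize}
\item[(I)] $|x|\le|y|$ implies $\|x\|_X\le\|y\|_X$.
\item[(II)] For some $t>0$ one has
$\|(|x|^t+|y|^t)^{1/t}\|_X^t\le\|x\|_X^t+\|y\|_X^t$ for all $x,y\in X$.
\item[(III)] $X$ has full support (a set on which every $x\in X$ vanishes is a
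null set) and the Fatou property ($0\le x_n\uparrow x\in X$ implies
$\|x_n\|_X\to\|x\|_X$).
\end{itemize}
The space is {\em $\sigma$-order continuous} if $x_n\downarrow0$ in $X$
implies $\|x_n\|_X\to0$. Completeness is not assumed. The quasi norm is
extended to all $w\in L_0(\mu)$ by
\begin{equation}\label{eq-1.1}
  \|w\|_X:=\sup\{\|z\|_X \mid z\in X,\ |z|\le|w|\}\in[0,\infty].
\end{equation}

For $0<r<\infty$ the {\em $r$-th power} of $X$ is
\[
  X^r:=\{f\in L_0(\mu)\mid |f|^{1/r}\in X\},\qquad
  \|f\|_{X^r}:=\big\|\,|f|^{1/r}\big\|_X^r .
\]
It is an ideal, since $|f+g|^{1/r}\le2^{1/r}(|f|^{1/r}+|g|^{1/r})$, and
$\|\cdot\|_{X^r}$ is positively homogeneous and monotone in $|f|$. Written in
terms of powers, the usual definitions read as follows: $X$ is
{\em $r$-convex}, and $Y$ is {\em $r$-concave}, if there are constants $a,b$
such that
\begin{equation}\label{eq-1.2}
  \big\|\tsum u_i\big\|_{X^r}\le a\,\tsum\|u_i\|_{X^r},\qquad
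  \tsum\|v_j\|_{Y^r}\le b\,\big\|\tsum v_j\big\|_{Y^r}
\end{equation}
for all finite families $u_i\in X^r_+$ and $v_j\in Y^r_+$, respectively. The
best constants are $a=M^{(r)}(X)^r$ and $b=M_{(r)}(Y)^r$; both are $\ge1$.

We use the Radon-Nikodym theorem in the following form
\cite[Theorem~17.10]{Ba}: any measure which vanishes on the null sets of a
$\sigma$-finite measure $\nu$ has a density with values in $[0,\infty]$ with
respect to $\nu$.

\begin{lemma}\label{lemma-1}
Let $\Lambda$ be a positive linear functional on an ideal $J$ of $L_0(\nu)$.
Then there is a measurable function $h$ with values in $[0,\infty]$ such that
for all $g\in L_0(\nu)_+$
\begin{equation}\label{eq-1.3}
  \int gh\,d\nu=\inf\Big\{\sum_{n=1}^\infty\Lambda(g_n)\Bigm|
     g_n\in J_+,\ \sum_{n=1}^\infty g_n=g\Big\}.
\end{equation}
In particular, $\int gh\,d\nu\le\Lambda(g)$ for $g\in J_+$.
\end{lemma}

\begin{proof}
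Call the infimum $I(g)$. Clearly $I(0)=0$ and $I(cg)=cI(g)$ for $c>0$. We claim
that $I(g)=\sum_kI(f_k)$ whenever $g=\sum_{k=1}^\infty f_k$ in $L_0(\nu)_+$.
For ``$\le$'' we may assume that all $I(f_k)$ are finite; choose for each
$f_k$ a series which is optimal up to $\varepsilon2^{-k}$, and merge these
series. For ``$\ge$'' let $g=\sum_ng_n$ with $g_n\in J_+$, and put
$g_{nk}:=g_nf_k/g\in J_+$. Then $\sum_ng_{nk}=f_k$ and $\sum_kg_{nk}=g_n$, so
that by the positivity of $\Lambda$
\[
  \sum_kI(f_k)\le\sum_n\sum_k\Lambda(g_{nk})\le\sum_n\Lambda(g_n).
\]
This proves the claim. Hence $A\mapsto I(1_A)$ is a measure which vanishes on
$\nu$-null sets; let $h$ be its density. Every $g\in L_0(\nu)_+$ is a series
$\sum_kc_k1_{A_k}$ with $c_k>0$, and so
$I(g)=\sum_kc_k\int_{A_k}h\,d\nu=\int gh\,d\nu$.
\end{proof}

\section{Weighted norm inequalities for homogeneous operators}

A {\em homogeneous set} is a set with a multiplication by scalars
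$\lambda\ge0$, and a map between such sets is {\em homogeneous} if it commutes
with this multiplication. The following result is \cite[Theorem~2]{De}.

\begin{theo}\label{theo-1}
Let $0<r<\infty$, let $X(\mu)$ be an $r$-convex and $Y(\nu)$ an $r$-concave
quasi K\"othe function space. Let $U,V$ be homogeneous sets, and let
$T:U\lra V$, $\phi:U\lra X$ and $\psi:V\lra Y$ be homogeneous maps such that
for all $x_1,\ldots,x_n\in U$
\begin{equation}\label{eq-2.1}
  \big\|\big(\tsum|\psi(Tx_k)|^r\big)^{1/r}\big\|_Y\le
  \big\|\big(\tsum|\phi(x_k)|^r\big)^{1/r}\big\|_X .
\end{equation}
Then there are a positive linear functional $\varphi$ on $X^r$ and a weight
$\omega_2\in L_0(\nu)_+$ with
\begin{equation}\label{eq-2.2}
  \sup_{\|x\|_X\le1}\varphi(|x|^r)^{1/r}\le M^{(r)}(X),\qquad
  \sup_{\|y\|_{L_r(\nu)}\le1}\big\|\omega_2^{1/r}y\big\|_Y\le M_{(r)}(Y)
\end{equation}
such that for all $x\in U$
\begin{equation}\label{eq-2.3}
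  \int\frac{|\psi(Tx)|^r}{\omega_2}\,d\nu\le\varphi\big(|\phi(x)|^r\big).
\end{equation}
If $X$ is $\sigma$-order continuous, then there is $\omega_1\in L_0(\mu)_+$
with $\sup_{\|x\|_X\le1}\|\omega_1^{1/r}x\|_{L_r(\mu)}\le M^{(r)}(X)$ such
that the right side of \eqref{eq-2.3} equals $\int|\phi(x)|^r\omega_1\,d\mu$.
\end{theo}

\begin{proof}
Put $a:=M^{(r)}(X)^r$ and $b:=M_{(r)}(Y)^r$. Let $C\subset X^r_+\times Y^r_+$
be the set of all finite sums (the empty one included) of pairs
\[
  \big(|\phi(x)|^r,\ |\psi(Tx)|^r\big),\qquad x\in U .
\]
By homogeneity $C$ is a convex cone, and \eqref{eq-2.1} says that
$\|g_0\|_{Y^r}\le\|f_0\|_{X^r}$ for $(f_0,g_0)\in C$. Consider the ideal
\[
  J:=\{g\in L_0(\nu)\mid |g|\le g_0\text{ for some }(f_0,g_0)\in C\}
  \subset Y^r .
\]

{\em Step 1: the functionals.} For $(f,g)\in X^r\times J$ define
\[
  p(f,g):=\inf\Big\{a\,\tsum\|u_i\|_{X^r}-b^{-1}\tsum\|v_j\|_{Y^r}\Big\},
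\]
where the infimum runs over all finite families $u_i\in X^r_+$, $v_j\in Y^r_+$
and all $(f_0,g_0)\in C$ such that
\[
  f+f_0\le\tsum u_i,\qquad \tsum v_j\le g+g_0 .
\]
Such data exist: take $g_0\ge|g|$, $u_1=|f|+f_0$ and $v_1=0$. Hence
$p<\infty$. Data can be multiplied by $\lambda>0$, and two sets of data can be
combined by joining the families and adding the elements of $C$. Hence $p$ is
positively homogeneous and subadditive. For $(f,g)=(0,0)$ all data satisfy, by
\eqref{eq-1.2}, (I) and \eqref{eq-2.1},
\[
  b^{-1}\tsum\|v_j\|_{Y^r}\le\big\|\tsum v_j\big\|_{Y^r}\le\|g_0\|_{Y^r}
  \le\|f_0\|_{X^r}\le\big\|\tsum u_i\big\|_{X^r}\le a\,\tsum\|u_i\|_{X^r}.
\]
Thus $p(0,0)=0$, and $p(f,g)\ge-p(-f,-g)>-\infty$. By the Hahn-Banach theorem
there is a linear functional below $p$, which we write in the form
$(f,g)\mapsto\varphi(f)-\Lambda(g)$. Three choices of data (with everything
not mentioned equal to zero) give
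\begin{align}
  \varphi(f)&\le p(f,0)\le a\|f^+\|_{X^r}
     &&\text{for $f\in X^r$ (take $u_1=f^+$),}\label{eq-2.4}\\
  -\Lambda(g)&\le p(0,g)\le-b^{-1}\|g\|_{Y^r}
     &&\text{for $g\in J_+$ (take $v_1=g$),}\label{eq-2.5}\\
  \Lambda(g_0)-\varphi(f_0)&\le p(-f_0,-g_0)\le0
     &&\text{for $(f_0,g_0)\in C$ (take this pair).}\label{eq-2.6}
\end{align}
By \eqref{eq-2.4}, $\varphi$ is positive and satisfies the first estimate in
\eqref{eq-2.2}. By \eqref{eq-2.5}, $\Lambda$ is positive.

\smallskip
{\em Step 2: the weight $\omega_2$.} Let $h$ be the function which
Lemma~\ref{lemma-1} assigns to $\Lambda$. If $z\in Y$ and $|z|^r=\sum_ng_n$
with $g_n\in J_+$, then the Fatou property and \eqref{eq-2.5} give
\[
  \|z\|_Y^r=\lim_N\Big\|\sum_{n\le N}g_n\Big\|_{Y^r}\le b\sum_n\Lambda(g_n).
\]
Taking the infimum over all such series we obtain
\begin{equation}\label{eq-2.7}
  \|z\|_Y^r\le b\int|z|^rh\,d\nu\qquad\text{for all $z\in Y$.}
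\end{equation}
In particular, every $z\in Y$ vanishes on $[h=0]$, so $h>0$ almost everywhere.
Put $\omega_2:=1/h\in L_0(\nu)_+$, where $1/\infty=0$. If $y\in L_r(\nu)$,
$z\in Y$ and $|z|\le\omega_2^{1/r}|y|$, then $|z|^rh\le|y|^r$; so
\eqref{eq-2.7} yields the second estimate in \eqref{eq-2.2}. Finally,
Lemma~\ref{lemma-1} and \eqref{eq-2.6} give for $x\in U$
\[
  \int|\psi(Tx)|^rh\,d\nu\le\Lambda\big(|\psi(Tx)|^r\big)
  \le\varphi\big(|\phi(x)|^r\big),
\]
which is \eqref{eq-2.3}.

\smallskip
{\em Step 3: the weight $\omega_1$.} Let $X$ be $\sigma$-order continuous, and
let $\omega_1$ be the function which Lemma~\ref{lemma-1} assigns to $\varphi$
on the ideal $X^r$. Whenever $f=\sum_nf_n$ in $X^r_+$, we have by
\eqref{eq-2.4}
\[
  0\le\varphi(f)-\sum_{n\le N}\varphi(f_n)
  \le a\Big\|f-\sum_{n\le N}f_n\Big\|_{X^r}\lra0 .
\]
So all series in \eqref{eq-1.3} have the same value, and
$\int f\omega_1\,d\mu=\varphi(f)<\infty$ for $f\in X^r_+$. As $X$ has full
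support, $\omega_1$ is finite almost everywhere, and its norm estimate is the
first estimate in \eqref{eq-2.2}.
\end{proof}

\begin{rem}\label{rem-1}
(1) Condition (II) was never used. The Fatou property was needed only for $Y$,
and the $\sigma$-finiteness of $\mu$ only in Step~3.

(2) If $Y$ is complete, then $w:=\omega_2^{1/r}|y|$ belongs to $Y$ for every
$y\in L_r(\nu)$, so that \eqref{eq-2.2} involves only the original quasi norm.
Indeed, $\int w^rh\,d\nu<\infty$, so by \eqref{eq-1.3} $w^r$ is the sum of a
series in $J_+$. The $r$-th roots $z_n\in Y$ of its partial sums increase to
$w$. For $m\ge n$, \eqref{eq-2.7} gives
$\|z_m-z_n\|_Y^r\le b\int(w-z_n)^rh\,d\nu$, which tends to $0$ by dominated
convergence. Let $z\in Y$ be the limit of $(z_n)$. Both $(z_n-z)^+$ and
$(z-w)^+$ are bounded by $|z-z_m|$ for all $m\ge n$, hence vanish. Thus
$z_n\le z\le w$ for all $n$, and $w=z\in Y$.

(3) For incomplete $Y$ the reading \eqref{eq-1.1} of \eqref{eq-2.2} cannot be
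avoided; it is also the quantity which the proof in \cite{De} estimates by
means of the K\"othe dual. For an example let $X=L_r[0,1]$, let $U=V=Y$ be
$L_\infty[0,1]$ with the quasi norm of $L_r$, and let $T,\phi,\psi$ be the
inclusions. Then \eqref{eq-2.3} for $x=1$ forces $\omega_2>0$ almost
everywhere, and hence $\omega_2^{1/r}L_r\not\subset Y$.
\end{rem}

\section{Variants for $r$-convex operators and for homogeneous forms}

The applications in \cite[Section~4]{De} come from special choices of $\phi$
and $\psi$ in Theorem~\ref{theo-1}. We record the one which contains
\eqref{eq-0.2}, and then show that the argument of Step~1 also proves the other
general result of \cite{De}.

\subsection{Operators with values in $r$-concave spaces}

\begin{cor}\label{cor-1}
Let $E$ be a quasi normed space, $Y(\nu)$ a complete $r$-concave quasi K\"othe
function space, and $T:E\lra Y$ a homogeneous map which satisfies
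\eqref{eq-0.1} with $Y$ in place of $L_p$. Then \eqref{eq-0.2} holds for some
$\omega\in L_0(\nu)_+$ such that multiplication by $\omega^{1/r}$ maps
$L_r(\nu)$ into $Y$ with norm at most $M_{(r)}(Y)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theo-1} and Remark~\ref{rem-1}, (2) with $X=\R$,
$\phi(x)=\|x\|_E$ and $\psi$ the identity of $Y$. Here $\varphi$ is
multiplication by a number in $[0,1]$.
\end{proof}

For $Y=L_p(\nu)$ and $p<r$ we have $M_{(r)}(Y)=1$, and the bound on the
multiplication operator means $\|\omega\|_{L_{p/(r-p)}}\le1$. This is the
classical theorem.

\subsection{Homogeneous forms on $r$-convex spaces}

The next result is \cite[Theorem~1]{De}.

\begin{theo}\label{theo-2}
For $\ell=1,2$ let $0<r_\ell<\infty$, and let $\phi_\ell$ be a homogeneous map
from a homogeneous set $U_\ell$ into an $r_\ell$-convex quasi K\"othe function
space $X_\ell$. Put $1/t=1/r_1+1/r_2$. Assume that
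$\beta:U_1\times U_2\lra\C$ is homogeneous in each variable, and that for all
finite families $x_k\in U_1$, $y_k\in U_2$
\[
  \big(\tsum|\beta(x_k,y_k)|^t\big)^{1/t}\le
  \big\|\big(\tsum|\phi_1(x_k)|^{r_1}\big)^{1/r_1}\big\|_{X_1}\,
  \big\|\big(\tsum|\phi_2(y_k)|^{r_2}\big)^{1/r_2}\big\|_{X_2}.
\]
Then there are positive linear functionals $\varphi_\ell$ on
$Z_\ell:=X_\ell^{r_\ell}$ with
$\varphi_\ell(|f|)\le M^{(r_\ell)}(X_\ell)^{r_\ell}\|f\|_{Z_\ell}$ such that
for all $x\in U_1$, $y\in U_2$
\[
  |\beta(x,y)|\le\varphi_1\big(|\phi_1(x)|^{r_1}\big)^{1/r_1}\,
                 \varphi_2\big(|\phi_2(y)|^{r_2}\big)^{1/r_2}.
\]
If $X_\ell$ is $\sigma$-order continuous, then $\varphi_\ell$ is integration
against a function.
\end{theo}

\begin{proof}
Put $\theta_\ell:=t/r_\ell$ and $a_\ell:=M^{(r_\ell)}(X_\ell)^{r_\ell}$. The
finite sums of triples
$(|\phi_1(x)|^{r_1},|\phi_2(y)|^{r_2},|\beta(x,y)|^t)$ form a convex cone $C$,
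as one sees on replacing $(x,y)$ by $(\lambda^{1/r_1}x,\lambda^{1/r_2}y)$. By
the hypothesis and the inequality between geometric and arithmetic means,
$c\le\theta_1\|g_1\|_{Z_1}+\theta_2\|g_2\|_{Z_2}$ for $(g_1,g_2,c)\in C$. On
$Z_1\times Z_2$ define
\[
  p(f_1,f_2):=\inf\Big\{\sum_{\ell=1}^2\theta_\ell a_\ell
       \sum_i\|u_{\ell i}\|_{Z_\ell}-c\Big\},
\]
the infimum taken over all $(g_1,g_2,c)\in C$ and all finite families
$u_{\ell i}\in(Z_\ell)_+$ with $f_\ell+g_\ell\le\sum_iu_{\ell i}$. By
\eqref{eq-1.2} we have $p(0,0)=0$, so $p$ is finite and sublinear as in Step~1.
Let $\theta_1\varphi_1(f_1)+\theta_2\varphi_2(f_2)$ be a linear functional
below $p$. As in \eqref{eq-2.4} and \eqref{eq-2.6},
\[
  \varphi_\ell(f)\le a_\ell\|f^+\|_{Z_\ell},\qquad
  c\le\theta_1\varphi_1(g_1)+\theta_2\varphi_2(g_2)
  \quad\text{for $(g_1,g_2,c)\in C$.}
\]
With $A_1:=\varphi_1(|\phi_1(x)|^{r_1})$ and
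$A_2:=\varphi_2(|\phi_2(y)|^{r_2})$, the second inequality for the pair
$(\lambda x,\lambda^{-1}y)$ reads
\[
  |\beta(x,y)|^t\le\theta_1\lambda^{r_1}A_1+\theta_2\lambda^{-r_2}A_2 .
\]
The infimum of the right side over $\lambda>0$ is
$A_1^{\theta_1}A_2^{\theta_2}$, which gives the desired inequality. The last
assertion follows as in Step~3.
\end{proof}

\end{document}
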